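\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PV}{P\negthinspace v\negthinspace B_n}
\newcommand{\PfB}{P\negthinspace f\negthinspace B_n}
\newcommand{\pv}{\mathfrak{pvb}_n}
\newcommand{\pf}{\mathfrak{pfb}_n}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathrm{gr}_I\,}
\newcommand{\w}{\wedge}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Commuting Triples and the Quadraticity of the Pure Virtual Braid Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~Lee proved that the group algebra of the pure virtual braid group, filtered by powers of its augmentation ideal, has a quadratic associated graded algebra. We give a short, self-contained proof which uses neither quadratic duality nor Koszulness. The lowest terms of the relations define a graph on the generators, and we show that quadraticity holds as soon as there are as many independent commuting triples as the graph has triangles. For $n$ strands we exhibit one triple for each partition of $\{1,\dots,n\}$ into $n-3$ ordered subsets, and these partitions also count the triangles. The proof works over any field and yields the theorem over $\Z$ as well.
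\paragraph{MSC subject class:} Primary: 16S34; Secondary: 16S15, 20F36
\paragraph{Keywords:} Group rings; Quadratic algebras; Pure virtual braid group
\end{abstract}

\tableofcontents

\section{Introduction}

The \textbf{pure virtual braid group} $\PV$ has generators $R_{ij}$, $1\le i\ne j\le n$, and relations
\begin{align}
R_{ij}R_{ik}R_{jk}&=R_{jk}R_{ik}R_{ij}, \label{YB}\\
R_{ij}R_{kl}&=R_{kl}R_{ij}, \label{Comm}
\end{align}
where different letters denote different indices. Its infinitesimal counterpart is the algebra $\pv$, with generators $r_{ij}$ and relations
\begin{align}
y_{ijk}:=[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]&=0, \label{CYB}\\
[r_{ij},r_{kl}]&=0. \label{CComm}
\end{align}
Imposing $R_{ij}R_{ji}=1$ and $r_{ij}+r_{ji}=0$ gives the \textbf{pure flat braid group} $\PfB$ and its algebra $\pf$.

Let $I$ be the augmentation ideal of $\Q\PV$. The assignment $r_{ij}\mapsto R_{ij}-1$ defines a surjection
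\[
\pv\longrightarrow \gr\Q\PV=\bigoplus_{d\ge0}I^d/I^{d+1}.
\]
Bartholdi, Enriquez, Etingof and Rains \cite{BEER} conjectured that it is an isomorphism, and Lee \cite{Lee} proved this. One says that $\PV$ is \textbf{quadratic}. As explained in \cite{Lee}, this amounts to the existence of a universal finite type invariant with values in the completion of $\pv$. Our purpose is to give a simpler proof of Lee's theorem.

Lee's proof, the only one we know of in the literature, shows that the syzygies of $\pv$ lift to the group algebra. This strategy comes from Hutchings' work on pure braids \cite{Hutchings}; see also \cite{PosVish}. To carry it out, Lee uses the Koszulness of $\pv$ to reduce to degree $3$ and finds a basis of the quadratic dual algebra by a confluence argument. He then computes the coproduct in that basis and matches the result with the $14$-term Zamolodchikov syzygy.

We also lift syzygies, but we never determine those of $\pv$. We order the generators, so that the lowest term of each relation becomes a single commutator $[x,y]$. These commutators are the edges of a graph $\Gamma$, and the only syzygies among them that need attention are the Jacobi identities of the triangles of $\Gamma$. On the other hand, any three commuting elements of the group give an exact syzygy, namely their own Jacobi identity. If such triples are sufficiently numerous, a dimension count forces them to account for every triangle. For $\PV$, all that is left is a table of six lowest terms, a recursion, and three one-line computations.

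Several ingredients are borrowed. The cliques of our graph are Lee's Up-Down forests, which descend from the $2$-step partitions of \cite{BEER}, and the `chain gangs' that index our triples are also Lee's. The commuting elements are products of the multiplicative Dunkl elements of Kirillov and Maeno \cite[Corollary 3.3]{KM}, a construction that goes back to Yang \cite{Yang}. Lemma \ref{Sorting} is a diamond lemma argument in the manner of \cite{Newman,Bergman}. The new step is to combine the Jacobi identity of commuting triples with a count of triangles. Everything we use is proved below.

Section \ref{SecOverview} states the criterion (Theorem \ref{Criterion}) and Section \ref{SecProofs} proves it. Section \ref{SecPvB} applies it to $\PV$ (Theorem \ref{Main}) and deduces the flat and integral versions. Section \ref{SecFinal} contains two closing remarks.

\section{Overview of the Criterion}
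\label{SecOverview}

\subsection{Algebraic Setting}
\label{Setting}

Let $\kk$ be a field, $X$ a finite totally ordered set of letters, $V$ the vector space with basis $X$, and $F=\kk\langle X\rangle$ the free algebra. Write $F^{\ge d}$ for the span of the words of length at least $d$. We regard $\Lambda^2V$ as a subspace of $F$ by setting $x\w y=[x,y]$.

Let $S\subseteq F^{\ge2}$ be a space of relators, and assume:
\begin{quote}
$(*)$\quad taking quadratic parts maps $S$ isomorphically onto a subspace $Q\subseteq\Lambda^2V$.
\end{quote}
Let $M$ be the ideal generated by $S$, let $K=F/M$, and let $I$ be the image of $F^{\ge1}$ in $K$. The relations of $\gr K$ in degree $d$ are the degree $d$ parts of the elements of $M\cap F^{\ge d}$. In particular there is a canonical surjection $F/\langle Q\rangle\to\gr K$.

\subsection{The Graph of Lowest Terms}

The \textbf{content} of a word, or of a nonzero wedge of letters, is the corresponding commutative monomial. We order contents first by degree. In equal degrees, $\mu<\nu$ means that the smallest letter whose exponents in $\mu$ and $\nu$ differ has the larger exponent in $\mu$. This total order extends the order on $X$, each content has finitely many predecessors, and
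\[
\mu<\nu\iff\lambda\mu<\lambda\nu .
\]

A nonzero element of $\Lambda^sV$ thus has a \textbf{lowest monomial}, which we identify with a set of $s$ letters. By Gaussian elimination, the nonzero elements of a subspace $U\subseteq\Lambda^sV$ have exactly $\dim U$ different lowest monomials.

Let $\Gamma$ be the graph with vertex set $X$ whose edges are the lowest monomials of the nonzero elements of $Q$. A \textbf{swap} replaces a word $uxyv$ by $uyxv$, where $\{x,y\}$ is an edge. Words connected by swaps form a \textbf{commutation class}.

\subsection{The Criterion}

A \textbf{commuting triple} consists of elements $a,b,c\in F^{\ge1}$ that commute pairwise modulo $M$. Let $W\subseteq\Lambda^3V$ be the span of the wedges $\alpha\w\beta\w\gamma$, where $\alpha,\beta,\gamma$ are the linear parts of the members of a commuting triple.

\begin{theorem}
\label{Criterion}
Assume $(*)$, and suppose that $\dim W$ is at least the number of triangles of $\Gamma$. Then $F/\langle Q\rangle\to\gr K$ is an isomorphism. Moreover, choosing one word from each commutation class gives a basis of this algebra.
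\end{theorem}

\section{Postponed Proofs}
\label{SecProofs}

Throughout this section the hypotheses of Theorem \ref{Criterion} are in force.

\subsection{Filtering the Ideal of Relations}

Let $F_{\ge\mu}$ and $F_{>\mu}$ be spanned by the words of content $\ge\mu$ and $>\mu$, respectively.

An element of $Q$ is determined by its coefficients on the edges of $\Gamma$, and since there are $\dim Q$ edges, these coefficients may be prescribed freely. For an edge $\{x,y\}$, let $f_{xy}\in S$ be the relator whose quadratic part has coefficient $1$ on $x\w y$ and $0$ on all other edges. The lowest monomial of that quadratic part is an edge, so
\begin{equation}
f_{xy}\in[x,y]+F_{>xy}. \label{Lead}
\end{equation}
Put $f_{xy}=0$ if $\{x,y\}$ is not an edge. Then $x\w y\mapsto f_{xy}$ is a linear map $f:\Lambda^2V\to S$, which sends the quadratic part of any $s\in S$ back to $s$.

The ideal $M$ is spanned by the products $uf_{xy}v$, where $u,v$ are words. Let $M_{\ge\mu}$, $M_{>\mu}$ and $M^{\ge d}$ be spanned by those products for which the word $uxyv$ has content $\ge\mu$, content $>\mu$ and length $\ge d$, respectively.

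\subsection{Lifting the Jacobi Identities}

\begin{lemma}
\label{Jacobi}
For every triangle $\{x,y,z\}$ of $\Gamma$,
\[
[x,f_{yz}]+[y,f_{zx}]+[z,f_{xy}]\in M_{>xyz}.
\]
\end{lemma}

\begin{proof}
Define a linear map $J:\Lambda^3V\to M$ by
\[
J(\alpha\w\beta\w\gamma)=[\alpha,f(\beta\w\gamma)]+[\beta,f(\gamma\w\alpha)]+[\gamma,f(\alpha\w\beta)].
\]
It sends a monomial of content $\mu$ into $M_{\ge\mu}$.

Let $a,b,c$ be a commuting triple with linear parts $\alpha,\beta,\gamma$. The element $[b,c]$ lies in $M=S+M^{\ge3}$ and has quadratic part $\beta\w\gamma$. Hence
\[
\beta\w\gamma\in Q\qquad\text{and}\qquad[b,c]\in f(\beta\w\gamma)+M^{\ge3},
\]
and likewise for the other two pairs. Substituting into the identity
\[
[a,[b,c]]+[b,[c,a]]+[c,[a,b]]=0
\]
in $F$ gives $J(\alpha\w\beta\w\gamma)\in M^{\ge4}$. Therefore $J(W)\subseteq M^{\ge4}$.

Since $\alpha\w\beta$, $\beta\w\gamma$ and $\gamma\w\alpha$ lie in $Q$, contraction with any linear form on $V$ maps $W$ into $Q$. Suppose $\omega\in W$ has lowest monomial $\{x,y,z\}$. Its contraction with the coordinate form dual to $z$ has lowest monomial $\{x,y\}$, which is therefore an edge. By symmetry, $\{x,y,z\}$ is a triangle. So the $\dim W$ lowest monomials of $W$ are all triangles, and by hypothesis every triangle is among them.

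Given a triangle, we can thus find $\omega=x\w y\w z+\omega'$ in $W$, where all monomials of $\omega'$ have content $>xyz$. Then $J(x\w y\w z)=J(\omega)-J(\omega')\in M_{>xyz}$.
\end{proof}

\subsection{Sorting Words}

\begin{lemma}
\label{Sorting}
For every content $\mu$ we have $M_{\ge\mu}\cap F_{>\mu}\subseteq M_{>\mu}$.
\end{lemma}

\begin{proof}
We consider words of content $\mu$, and write $\equiv$ for congruence modulo $M_{>\mu}$. Give the swap from $w=uxyv$ to $w'=uyxv$ the \textbf{label} $uf_{xy}v$. By (\ref{Lead}) it lies in $w-w'+F_{>\mu}$, and the reverse swap has the opposite label. We first compare sums of labels in two configurations.

\emph{Squares.} Two disjoint swaps in a word $u\,xy\,v\,zt\,v'$ can be made in either order. The two sums of labels differ by $uDv'$, where
\begin{align*}
D&=f_{xy}\,v\,[z,t]-[x,y]\,v\,f_{zt}\\
&=(f_{xy}-[x,y])\,v\,f_{zt}-f_{xy}\,v\,(f_{zt}-[z,t]).
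\end{align*}
By (\ref{Lead}), $uDv'\equiv0$.

\emph{Hexagons.} If $\{x,y,z\}$ is a triangle, there are two ways to turn $u\,xyz\,v$ into $u\,zyx\,v$ by three swaps of these letters. The two sums of labels differ by
\[
u\big((xf_{yz}+f_{xz}y+zf_{xy})-(f_{xy}z+yf_{xz}+f_{yz}x)\big)v,
\]
which is $\equiv0$ by Lemma \ref{Jacobi}.

Now choose a word $w_0$ in each commutation class, number its letters from left to right, and let the numbers travel with the letters under swaps. Equal letters are never swapped, so each word in the class receives a well-defined numbering. If two numbers appear in decreasing order, then they were exchanged on the way from $w_0$, so their letters are joined in $\Gamma$. In particular, two neighbouring numbers in decreasing order can always be swapped. Call this a \textbf{sorting step}. It reduces the number of inversions, and any maximal sequence of sorting steps ends at $w_0$.

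We claim that all maximal sorting sequences from $w$ have congruent sums of labels, and argue by induction on the number of inversions of $w$. Two sequences with the same first step are covered by the induction hypothesis. If the first steps are disjoint, they begin the two sides of a square. If they overlap, they involve three decreasing numbers, whose letters form a triangle, so they begin the two sides of a hexagon. In either case both sides consist of sorting steps. By induction we may alter each sequence after its first step, so that it follows its own side and the two sequences then continue identically. This proves the claim.

Let $\Phi(w)\in M_{\ge\mu}/M_{>\mu}$ be the common sum, and extend $\Phi$ linearly. Every swap $w\to w'$ is a sorting step or the reverse of one, so its label is congruent to $\Phi(w-w')$. The labels span $M_{\ge\mu}$ modulo $M_{>\mu}$. Hence every $m\in M_{\ge\mu}$ satisfies $m\equiv\Phi(m_\mu)$, where $m_\mu$ is its component of content $\mu$. If $m\in F_{>\mu}$, then $m_\mu=0$ and so $m\equiv0$.
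\end{proof}

\subsection{Proof of Theorem \ref{Criterion}}

Applying Lemma \ref{Sorting} in turn to the finitely many contents below $\mu$, we obtain
\begin{equation}
M\cap F_{\ge\mu}=M_{\ge\mu}. \label{Strict}
\end{equation}
When $\mu$ is the least content of degree $d$, this reads $M\cap F^{\ge d}=M^{\ge d}$. The degree $d$ part of an element of $M^{\ge d}$ lies in $\langle Q\rangle$. So all relations of $\gr K$ lie in $\langle Q\rangle$, which is the first assertion.

For the second, filter $I^d/I^{d+1}$ by content. By (\ref{Strict}) the successive quotients are the spaces $F_{\ge\mu}/(F_{>\mu}+M_{\ge\mu})$ with $\mu$ of degree $d$. By (\ref{Lead}), such a space is the span of the words of content $\mu$ modulo swaps. \qed

\section{The Quadraticity of $\PV$}
\label{SecPvB}

\subsection{Overview}

We take $\pv$ and $\pf$ with coefficients in $\kk$. Lee's theorem is the case $\kk=\Q$ of the following.

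\begin{theorem}
\label{Main}
For every $n$ and every field $\kk$, the map $r_{ij}\mapsto R_{ij}-1$ is an isomorphism $\pv\to\gr\kk\PV$.
\end{theorem}

\begin{corollary}
\label{Flat}
The corresponding map $\pf\to\gr\kk\PfB$ is an isomorphism.
\end{corollary}

\begin{corollary}
\label{Integral}
The ring $\gr\Z\PV$ is torsion-free and is presented by (\ref{CYB}) and (\ref{CComm}).
\end{corollary}

To apply Theorem \ref{Criterion} we will:
\begin{itemize}
\item check $(*)$ and identify $\Gamma$;
\item show that the triangles of $\Gamma$ are counted by chain gangs with three arrows;
\item attach independent commuting triples to these chain gangs.
\end{itemize}

\subsection{Terminology and Preliminary Requirements}
\label{Prelim}

Let $X=\{r_{ij}\}$ and put $R_{ij}=1+r_{ij}\in F$. Let $S$ be spanned by the relators
\[
R_{ij}R_{ik}R_{jk}-R_{jk}R_{ik}R_{ij},\qquad R_{ij}R_{kl}-R_{kl}R_{ij},
\]
where we take one relator of the second kind for each unordered pair $\{r_{ij},r_{kl}\}$. They lie in $F^{\ge2}$ and have quadratic parts $y_{ijk}$ and $[r_{ij},r_{kl}]$. Thus $F/\langle Q\rangle=\pv$.

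The algebra $K=F/M$ does not contain inverses of the $R_{ij}$, but this makes no difference. The $R_{ij}$ are invertible in $K/I^d$, so the natural map $K/I^d\to\kk\PV/I^d$ has an inverse given by $R_{ij}\mapsto R_{ij}$. Hence $\gr K=\gr\kk\PV$.

We view $r_{ij}$ as an \textbf{arrow} from $i$ to $j$. Its \textbf{level} is $\max(i,j)$, and it points \textbf{up} if $i<j$ and \textbf{down} otherwise. Order the arrows by level, then by $\min(i,j)$, and then up before down. Thus for $i<j<k$,
\[
r_{ij}<r_{ji}<r_{ik}<r_{ki}<r_{jk}<r_{kj}.
\]

\subsection{The Graph and Its Triangles}

\begin{lemma}
\label{Graph}
Condition $(*)$ holds. Two arrows are joined in $\Gamma$ exactly when their levels differ and neither points down to the level of the other.
\end{lemma}

\begin{proof}
The pairs just described are the pairs of arrows with no common index, together with six pairs for each $i<j<k$, namely one of $r_{ij},r_{ji}$ with one of $r_{ik},r_{ki},r_{jk}$. So there are as many pairs as relators.

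A pair with no common index is the lowest monomial of its commutator. For the others, note that $y_{ijk}=(r_{ij}+r_{ik})\w(r_{ik}+r_{jk})$ for any distinct $i,j,k$. For $i<j<k$ we therefore have these elements of $Q$:
\[
\begin{array}{rcl|c}
\multicolumn{3}{c|}{\text{element}}&\text{lowest monomial}\\ \hline
y_{ijk}&=&(r_{ij}+r_{ik})\w(r_{ik}+r_{jk})&\{r_{ij},r_{ik}\}\\
y_{jik}&=&(r_{ji}+r_{jk})\w(r_{ik}+r_{jk})&\{r_{ji},r_{ik}\}\\
y_{kij}&=&(r_{ki}+r_{kj})\w(r_{ij}+r_{kj})&\{r_{ij},r_{ki}\}\\
y_{kji}&=&(r_{ki}+r_{kj})\w(r_{ji}+r_{ki})&\{r_{ji},r_{ki}\}\\
y_{ijk}+y_{ikj}&=&(r_{ij}+r_{ik})\w(r_{jk}+r_{kj})&\{r_{ij},r_{jk}\}\\
y_{jki}+y_{kji}&=&(r_{jk}+r_{kj})\w(r_{ji}+r_{ki})&\{r_{ji},r_{jk}\}
\end{array}
\]
So every pair described is an edge, and
\[
\#\text{pairs}\le\#\text{edges}=\dim Q\le\dim S\le\#\text{relators}=\#\text{pairs}.
\]
Equality holds throughout, which proves both statements.
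\end{proof}

A \textbf{chain gang} is a partition of $\{1,\dots,n\}$ into nonempty linearly ordered subsets, called chains. Its arrows are the $r_{pq}$ such that $q$ immediately follows $p$ in a chain. If it has $s$ arrows, it has $n-s$ chains.

\begin{lemma}
\label{Count}
The number of $s$-element cliques of $\Gamma$ equals the number of chain gangs with $s$ arrows.
\end{lemma}

\begin{proof}
Build both objects by introducing the indices $k=1,\dots,n$ in turn. Suppose there are $s$ arrows just before $k$ is introduced. In both cases there is one way to keep this number, and there are $(k-1)+(k-1-s)$ ways to raise it by one.

Indeed, a clique acquires at most one arrow of level $k$. This may be any of the $k-1$ up arrows, or a down arrow $r_{kj}$ such that $j$ is not one of the $s$ levels already used. In a chain gang, $k$ either forms a chain by itself, or is inserted immediately before one of the $k-1$ old indices, or is appended to one of the $k-1-s$ chains.
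\end{proof}

\subsection{The Commuting Triples}

Consider a chain of length $m\le4$, and call its indices $1,\dots,m$ in the order of the chain. (The relations hold for all distinct indices, so this relabelling is harmless.) To its $t$-th arrow we attach an element $P_t\in F$:
\[
\begin{array}{llll}
m=2:&P_1=R_{12};&&\\
m=3:&P_1=R_{13}R_{12},&P_2=R_{13}R_{23};&\\
m=4:&P_1=R_{14}R_{13}R_{12},&P_2=R_{14}R_{13}R_{24}R_{23},&P_3=R_{14}R_{24}R_{34}.
\end{array}
\]
In each case the linear part of $P_t$ is $\sum_{p\le t<q}r_{pq}$.

\begin{lemma}
\label{Commute}
The elements attached to a chain commute pairwise in $K$.
\end{lemma}

\begin{proof}
For $m=3$, multiply (\ref{YB}) on the left by $R_{13}$. For $m=4$, we apply (\ref{YB}) to the products in parentheses and use (\ref{Comm}) freely:
\begin{align*}
P_1P_2&=R_{14}R_{13}(R_{12}R_{14}R_{24})R_{13}R_{23}=R_{14}R_{13}R_{24}R_{14}(R_{12}R_{13}R_{23})=P_2P_1,\\
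P_1P_3&=R_{14}R_{13}(R_{12}R_{14}R_{24})R_{34}=R_{14}R_{24}(R_{13}R_{14}R_{34})R_{12}=P_3P_1,\\
P_2P_3&=R_{14}R_{24}R_{13}R_{14}(R_{23}R_{24}R_{34})=R_{14}R_{24}(R_{13}R_{14}R_{34})R_{24}R_{23}=P_3P_2.
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{Main} and Its Corollaries}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\pi$ be a chain gang with three arrows $e_1,e_2,e_3$. Its chains have length at most $4$, so an element $P$ is attached to each arrow. The three elements $P-1$ form a commuting triple, by Lemma \ref{Commute} within a chain and by (\ref{Comm}) between different chains. Let $\omega_\pi\in W$ be the wedge of their linear parts.

The only arrow of $\pi$ that occurs in the linear part attached to $e_t$ is $e_t$ itself. So $e_1\w e_2\w e_3$ has coefficient $1$ in $\omega_\pi$. Conversely, suppose that the three arrows of a chain gang $\pi'$ form a monomial occurring in $\omega_\pi$. All arrows occurring in $\omega_\pi$ point forward within a chain of $\pi$, so each chain of $\pi'$ is a subsequence of a chain of $\pi$. Both have $n-3$ chains, and therefore $\pi'=\pi$.

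The $\omega_\pi$ are thus linearly independent. By Lemma \ref{Count}, $\dim W$ is at least the number of triangles of $\Gamma$. Theorem \ref{Criterion} now gives $\pv\cong\gr K=\gr\kk\PV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Flat}]
We use the retraction from \cite[Section 2]{BEER}, as Lee does. In the flat case, exchanging the first two or the last two indices turns (\ref{YB}) or (\ref{CYB}) into an equivalent relation. Hence sending each generator with $i<j$ to itself defines homomorphisms $\PfB\to\PV$ and $\pf\to\pv$, which split the quotient maps. The composite $\pf\to\gr\kk\PfB\to\gr\kk\PV$ equals the injection $\pf\to\pv\cong\gr\kk\PV$. So the surjection $\pf\to\gr\kk\PfB$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Integral}]
Let $A$ be the graded ring presented by (\ref{CYB}) and (\ref{CComm}). The graph $\Gamma$ does not depend on $\kk$, so by the basis in Theorem \ref{Criterion} neither does $\dim(A_d\otimes\kk)$. The finitely generated abelian group $A_d$ is therefore free. The surjection $A\to\gr\Z\PV$ is injective, because its composite with the map to $\gr\Q\PV\cong A\otimes\Q$ is.
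\end{proof}

\section{Final Remarks}
\label{SecFinal}

\subsection{The Hilbert Series}

By a formula of Cartier and Foata \cite{CF}, the commutation classes of a graph with $c_s$ cliques of size $s$ have generating function $\big(\sum_s c_s(-t)^s\big)^{-1}$. By Lemma \ref{Count}, here $c_s$ is the Lah number $L(n,n-s)$. So the basis in Theorem \ref{Criterion} recovers the Hilbert series of $\pv$, which was obtained in \cite{BEER} from Koszulness.

\subsection{Other Groups}

Theorem \ref{Criterion} does not replace the general PVH Criterion of \cite{Lee}, since it needs relations whose quadratic parts are sums of commutators, and a favourable order on the generators. When it applies, it asks only for a count and a supply of commuting elements. It would be interesting to know whether these can be found for the groups proposed in the last section of \cite{Lee}.

\end{document}
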